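\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\prt}{\partial}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Pe}{\mathcal P}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\Large\bf Coupled Painlev\'e IV equations for two Gaussian matrices\\ from a bordered moment matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An elementary proof is given of Rumanov's system of third-order partial differential equations (PDE) for the joint distribution of the largest eigenvalues of two coupled GUE matrices.

The distribution is a minor of the array of all derivatives and iterated integrals of the bivariate normal density. Bordering this minor on its four sides gives a $4\times4$ matrix. The variables of the system are linear combinations of cyclic products of its entries, and the six PDE follow by regrouping the factors of three monomials. No integrable hierarchy is used, and no differential equation has to be integrated.
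\end{abstract}

\section{Introduction}

Two coupled Gaussian Hermitian matrices describe the stationary Dyson process at two moments of time. For one matrix, the law of the largest eigenvalue is governed by the Painlev\'e IV equation~\cite{TW1}. For two, Adler and van Moerbeke~\cite{AvM1,AvM3} obtained a third-order PDE from the 2-Toda hierarchy and Virasoro constraints, while Tracy and Widom~\cite{TW2} obtained a differential system from the extended Hermite kernel. Combining these methods, Rumanov found six third-order equations, a coupled version of Painlev\'e IV. This is the main result of~\cite{Ru}, stated there as Corollary~7, and it is the result we reprove.

The derivation in~\cite{Ru}, the only one we know, starts from fourteen matrix PDE and transforms them into ten others. It then collects matrix, diagonal and scalar first integrals, one of which rests on a comparison with the Toda lattice, and eliminates the auxiliary unknowns. Later treatments of multi-time distributions include the Riemann--Hilbert problems of Bertola and Cafasso~\cite{BC} for the Airy and Pearcey processes and the matrix differential-difference equations of Rodriguez~\cite{Ro}. Both start from Fredholm determinants. Here we only differentiate the inverse of an $n\times n$ matrix. The simplification comes from the fact that the moment determinant is a double Wronskian in two ways, starting from either of two opposite corners. One short lemma, applied at both corners, gives all the required derivatives.

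Several ingredients are familiar. For one matrix, the determinant of iterated Gaussian integrals appears in Warren~\cite{Wa}, and determinantal routes to Painlev\'e IV are taken by Forrester and Witte~\cite{FW} and Kakei~\cite{Ka}. The identities in our lemma are instances of the $N$-wave equations and of the first two 2-Toda equations; see~\cite{AvM1,AvMV} for their general connection with moment matrices. Painlev\'e IV is known to be a reduction of the three-wave system, see~\cite{JKT}, and products along cycles of a complete graph occur in Boalch's isomonodromy systems~\cite{Bo,Re}. These works motivate the construction, but we prove the identities we need.

The paper is arranged as follows. Section~\ref{sec:int} introduces the array of moments, and section~\ref{sec:res} states the results. The lemma is proved in section~\ref{sec:lem} and the PDE in section~\ref{sec:pde}. In section~\ref{sec:comp} we check that our two auxiliary functions are the ones defined in~\cite{Ru} through the matrix kernel. In section~\ref{sec:elim} we eliminate them. Section~\ref{sec:concl} concludes, and the Appendix records a linear change of variables.

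\section{Matrix integral}\label{sec:int}

Let $n\ge1$ and $0<c<1$. Let $M_1,M_2$ be $n\times n$ Hermitian matrices with joint density proportional to $\exp(-\tr(M_1^2+M_2^2-2cM_1M_2)/(1-c^2))$, and put
$$
T(\xi_1,\xi_2,c)=\ln\mathbb P\big(\lambda_{\max}(M_1)<\xi_1,\ \lambda_{\max}(M_2)<\xi_2\big).
$$
We write $\prt_1,\prt_2$ for $\prt_{\xi_1},\prt_{\xi_2}$, and $T_1,T_{12},T_{2c}$, etc.\ for partial derivatives of $T$. Let
$$
w(x,y)=\frac{e^{-(x^2+y^2-2cxy)/(1-c^2)}}{\pi\sqrt{1-c^2}},\qquad
\langle f,g\rangle=\int_{-\infty}^{\xi_1}\int_{-\infty}^{\xi_2}f(x)g(y)w(x,y)\,dy\,dx .
$$
By the Harish-Chandra--Itzykson--Zuber formula, the eigenvalue density is proportional to $\det(w(x_i,y_j))\prod_{i<j}(x_i-x_j)(y_i-y_j)$. Andr\'eief's identity then gives the standard formula $e^T=C_n(c)\det(\langle x^i,y^j\rangle)_{i,j=0}^{n-1}$, see e.g.~\cite{AvM1}.

We center the monomials at the endpoints. Set $\epsilon_i=1$ for $i<n$ and $\epsilon_i=2n$ for $i\ge n$; these factors only serve to remove constants later. With $\prt_k^{-1}$ denoting integration from $-\infty$, define
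\begin{equation}\label{eq:m}
m_{ij}=\epsilon_i\epsilon_j\,\prt_1^{-i-1}\prt_2^{-j-1}w(\xi_1,\xi_2)\quad(i,j\in\mathbb Z),\qquad M=(m_{ij})_{i,j=0}^{n-1}.
\end{equation}
For $i,j\ge0$ we have $m_{ij}=\langle f_i,g_j\rangle$, where $f_i=\epsilon_i(\xi_1-x)^i/i!$ and $g_j=\epsilon_j(\xi_2-y)^j/j!$. The change of basis is triangular with constant diagonal. Hence $\det M>0$, and $T-\ln\det M$ does not depend on $\xi_1,\xi_2$.

Introduce the vector fields
\begin{gather*}
\prt_3=\prt_1+c\prt_2,\qquad \prt_4=c\prt_1+\prt_2,\qquad \E_k=-2(c\prt_c+\xi_k\prt_k)\quad(k=1,2),\\
\E_3=\E_1+4c\prt_c+c^2\E_2=2c(1-c^2)\prt_c-2\xi_1\prt_1-2c^2\xi_2\prt_2 .
\end{gather*}

\begin{lemma}\label{lem:shift}
For all integers $i,j$,
\begin{align*}
\prt_1m_{ij}&=\frac{\epsilon_i}{\epsilon_{i-1}}m_{i-1,j},&
\E_1m_{ij}&=\prt_1^2m_{ij}-2i\,m_{ij},\\
\prt_3m_{ij}&=-2\xi_1m_{ij}+2(i+1)\frac{\epsilon_i}{\epsilon_{i+1}}m_{i+1,j},&
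\E_3m_{ij}&=\prt_3^2m_{ij}-(2i+2c^2j)m_{ij}.
\end{align*}
\end{lemma}

\begin{proof}
The formula for $\prt_1$ is immediate. That for $\prt_3$ follows from $(\prt_3+2\xi_1)w=0$ and $\xi_1\prt_1^k=\prt_1^k\xi_1-k\prt_1^{k-1}$, which holds for all $k\in\mathbb Z$ because of the Gaussian decay. Together they give $(\prt_3+2\xi_1)\prt_1m_{ij}=2i\,m_{ij}$.

We also have Plackett's identity $\prt_1\prt_2w=2\prt_cw$~\cite{Pl}, evident from the Fourier transform $e^{-(k^2+l^2+2ckl)/4}$ of $w$. It passes to every $m_{ij}$ and yields the formula for $\E_1$. By symmetry $\E_2m_{ij}=(\prt_2^2-2j)m_{ij}$. Finally, $\prt_3^2m_{ij}=(\prt_1^2+4c\prt_c+c^2\prt_2^2)m_{ij}$.
\end{proof}

\section{Description of the results}\label{sec:res}

We use the variables of~\cite{Ru}, except that the scalar called $A^2$ there is $S$ here. Their subscripts $t$, $3$, $x$ are labels only. Let $\D_\pm=\prt_1\pm\prt_2$, $\xi_\pm=\xi_1\pm\xi_2$, $\sigma=(1-c)/(1+c)$, and
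\begin{gather*}
S=\frac{4T_{12}}{1-\sigma^2},\qquad X_t=-2\frac{(\D_+^2-\sigma^2\D_-^2)T}{1-\sigma^2},\qquad X_3=-2\D_+\D_-T,\\
\hat F=X_t-4n,\qquad J=X_t^2-X_3^2-4\sigma^2S^2,\\
S_\pm=\D_\pm S,\qquad \Phi_t=\D_+X_t,\qquad \Phi_3=\D_-X_t,\\
H_t=4\D_+T-2\xi_+\D_+^2T+\xi_-X_3,\qquad H_3=4\D_-T-2\xi_-\D_-^2T+\xi_+X_3 .
\end{gather*}
Put $G_t=H_t+A_+$ and $G_3=H_3+A_-$, where
\begin{equation}\label{eq:A}
A_+=4\big((1-c^2)\prt_c\D_+T-\sigma^2\xi_+S\big),\qquad
A_-=-4\big((1-c^2)\prt_c\D_-T+\xi_-S\big).
\end{equation}
Finally, let
\begin{align*}
\Pe_x&=\Phi_t\Phi_3-2X_tX_3\hat F-G_tG_3,& D_x&=4\sigma^2(S_+S_--2X_3S^2)-A_+A_-,\\
\Pe_t&=\Phi_t^2-\hat F(2X_3^2+J)-G_t^2,& D_t&=4\sigma^2S_+^2+2\sigma^2SJ-A_+^2,\\
\Pe_3&=\Phi_3^2-\hat F(2X_3^2+J)-G_3^2,& D_3&=4\sigma^2S_-^2+2SJ-A_-^2 .
\end{align*}

\begin{theorem}[Rumanov]\label{thm:main}
For all $n\ge1$, $0<c<1$ and real $\xi_1,\xi_2$,
\begin{gather}
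\Pe_x=0,\qquad D_x=0,\label{eq:x}\\
2\sigma^2S\Pe_t=-2\sigma^2S\Pe_3=-\hat FD_t=\sigma^2\hat FD_3,\label{eq:pm}\\
\hat F(S_+A_--S_-A_+)=S(G_3\Phi_t-G_t\Phi_3).\label{eq:a}
\end{gather}
\end{theorem}

In Corollary~7 of~\cite{Ru}, $A_\pm$ are defined through a resolvent kernel. The expressions (\ref{eq:A}) are found in section~8 of that paper by matching two fourth-order equations. We prove the agreement of the two definitions independently, in Theorem~\ref{thm:comp}.

We now describe the factorization behind the system. Let $a_i=(m_{ij})_{0\le j<n}$ be the rows and $b_j=(m_{ij})_{0\le i<n}$ the columns of the array, cut to length $n$. Let $e_0,\dots,e_{n-1}$ be the unit columns, and $e_n=0$. For a row $u$ of type $a_i$ or $e_k^\top$ and a column $v$ of type $b_j$ or $e_k$, set
$$
[u,v]=uM^{-1}v,\qquad\text{except that}\qquad [a_i,b_j]=a_iM^{-1}b_j-m_{ij}.
$$
Up to sign these are bordered determinants divided by $\det M$. Define the $4\times4$ matrix $B_{kl}=[u_k,v_l]$ by
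\begin{equation}\label{eq:B}
(u_1,\dots,u_4)=(a_{-1},e_0^\top,a_n,e_{n-1}^\top),\qquad (v_1,\dots,v_4)=(e_0,b_{-1},e_{n-1},b_n),
\end{equation}
and its cyclic products by
$$
Z_{kl}=B_{kl}B_{lk},\qquad Z_{jkl}=B_{jk}B_{kl}B_{lj}.
$$

We call the exchange $\xi_1\leftrightarrow\xi_2$ \emph{reflection}. It transposes the array, so it sends $B_{kl}$ to $B_{l'k'}$ and $\prt_k$ to $\prt_{k'}$, where the prime exchanges $1\leftrightarrow2$ and $3\leftrightarrow4$. Under reflection $T,S,X_t,S_+,\Phi_t,A_+,G_t$ are even, and $X_3,S_-,\Phi_3,A_-,G_3$ are odd.

\begin{theorem}\label{thm:fac}
The cyclic products are
\begin{equation}\label{eq:two}
\begin{aligned}
Z_{12}&=-\frac{cS}{(1+c)^2},&\qquad Z_{13}&=\frac14(X_t+X_3+2\sigma S),\\
Z_{34}&=\frac c2\hat F,& Z_{14}&=\frac c4(X_t+X_3-2\sigma S),
\end{aligned}
\end{equation}
and, with the upper sign for the first product in each line,
\begin{align}
Z_{123},\ Z_{132}&=\frac{c}{8(1-c)}\big(2\sigma(S_++\sigma S_-)\pm(A_++\sigma A_-)\big),\label{eq:123}\\
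Z_{143},\ Z_{134}&=\frac c8\big(-(\Phi_t+\Phi_3)\pm(G_t+G_3)\big).\label{eq:143}
\end{align}
Changing the signs of the odd variables turns the formulas for $Z_{13}$, $Z_{14}$, $Z_{123}$, $Z_{132}$, $Z_{143}$, $Z_{134}$ into those for $Z_{24}$, $Z_{23}$, $Z_{124}$, $Z_{142}$, $Z_{243}$, $Z_{234}$, respectively.
\end{theorem}

\section{Derivatives of a bordered matrix}\label{sec:lem}

In this section $(m_{ij})$ is any array of smooth functions with $\det M>0$, and $B$ is defined by (\ref{eq:B}).

\begin{lemma}\label{lem:B}
Let a vector field $\prt$ act by $\prt m_{ij}=\lambda m_{ij}+\kappa_im_{i-1,j}$, where $\lambda$ is a function, the $\kappa_i$ are constants and $\kappa_0=1$. Then
\begin{gather}
\prt\ln\det M=n\lambda+B_{11},\label{eq:L1}\\
\prt B_{22}=-Z_{12},\qquad \prt B_{33}=\kappa_n-Z_{13},\qquad \prt B_{44}=-Z_{14},\label{eq:L2}\\
(\prt-\lambda)B_{34}=-B_{31}B_{14},\qquad (\prt+\lambda)B_{43}=-B_{41}B_{13}.\label{eq:L3}
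\end{gather}
If a second vector field acts by $\E m_{ij}=\prt^2m_{ij}-(\mu_i+\nu_j)m_{ij}$, with any functions $\mu_i,\nu_j$, then
\begin{equation}\label{eq:L4}
B_{12}\prt B_{21}-B_{21}\prt B_{12}=(\E+\nu_{-1}-\nu_0)B_{22}.
\end{equation}
\end{lemma}

\begin{proof}
Let $N$ be the nilpotent matrix with $Ne_k=\kappa_{k+1}e_{k+1}$. Then
$$
\prt M=(\lambda+N)M+e_0a_{-1},\qquad \prt b_j=(\lambda+N)b_j+e_0m_{-1,j}.
$$
Taking the trace of $(\prt M)M^{-1}$ gives (\ref{eq:L1}). The rule $\prt M^{-1}=-M^{-1}(\prt M)M^{-1}$ gives
\begin{equation}\label{eq:rule}
\prt[u,v]=[\dot u,v]+[u,\dot v]-[u,e_0][a_{-1},v],
\end{equation}
where the brackets are expanded linearly in the symbols
$$
\dot a_i=\lambda a_i+\kappa_ia_{i-1},\qquad \dot e_k=-\lambda e_k-\kappa_{k+1}e_{k+1},
$$
while $\dot u=0$ for a unit row and $\dot b_j=0$. Since $[a_{n-1},e_{n-1}]=1$ and $[a_{n-1},b_n]=0$, formulas (\ref{eq:L2}) and (\ref{eq:L3}) are cases of (\ref{eq:rule}).

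For the last claim put $y_i=[a_i,b_{-1}]$. Two more cases of (\ref{eq:rule}) are
$$
\prt B_{12}=(\lambda-B_{11})B_{12}+\kappa_{-1}y_{-2},\qquad
\prt B_{21}=-(\lambda+B_{11})B_{21}-\kappa_1[e_0^\top,e_1].
$$
So the left-hand side of (\ref{eq:L4}) equals $e_0^\top M^{-1}\eta$, where
$$
\eta=-(2\lambda B_{12}+\kappa_{-1}y_{-2})e_0-\kappa_1B_{12}e_1 .
$$
On the other hand, let $z=M^{-1}b_{-1}$, so that $z_0=B_{22}$. Then $y_i=\sum_{j=0}^{n-1}m_{ij}z_j-m_{i,-1}$ vanishes for $0\le i<n$. Apply $\E+\nu_{-1}$ to these $n$ equations, using
$$
\prt^2m_{ij}=(\prt\lambda+\lambda^2)m_{ij}+2\lambda\kappa_im_{i-1,j}+\kappa_i\kappa_{i-1}m_{i-2,j}.
$$
Since $y_{-1}=B_{12}$, the result is
$$
\sum_{j=0}^{n-1}m_{ij}(\E+\nu_{-1}-\nu_j)z_j=-2\lambda\kappa_iy_{i-1}-\kappa_i\kappa_{i-1}y_{i-2}=\eta_i .
$$
Thus the right-hand side of (\ref{eq:L4}) equals $e_0^\top M^{-1}\eta$ as well.
\end{proof}

\section{Factorization and the coupled Painlev\'e IV system}\label{sec:pde}

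\begin{proof}[Proof of Theorem~\ref{thm:fac}]
By Lemma~\ref{lem:shift}, Lemma~\ref{lem:B} applies twice.
\begin{itemize}
\item[(i)] It applies to the array (\ref{eq:m}), with $\prt=\prt_1$, $\E=\E_1$, $\lambda=0$, $\kappa_n=2n$ and $\nu_j=0$.
\item[(ii)] It applies to the reversed array $(m_{n-1-i,n-1-j})$, with $\prt=\prt_3$, $\E=\E_3$, $\lambda=-2\xi_1$, $\kappa_n=0$ and $\nu_{-1}-\nu_0=2c^2$. Here $\kappa_0=2n\epsilon_{n-1}/\epsilon_n=1$. Reversal exchanges the indices $1\leftrightarrow3$ and $2\leftrightarrow4$ of $B$.
\end{itemize}
Formula (\ref{eq:L1}) and reflection give
$$
B_{11}=T_1,\qquad B_{22}=T_2,\qquad B_{33}=\prt_3T+2n\xi_1,\qquad B_{44}=\prt_4T+2n\xi_2 .
$$
Then (\ref{eq:L2}) gives
\begin{equation}\label{eq:Z2}
Z_{1k}=-\prt_1\prt_kT\quad(k=2,3,4),\qquad Z_{34}=-\prt_3\prt_4T-2nc,
\end{equation}
and (\ref{eq:L3}) gives
\begin{align*}
Z_{123}&=-B_{12}(\prt_3-2\xi_1)B_{21},& Z_{143}&=-B_{43}\prt_1B_{34},\\
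Z_{132}&=-B_{21}(\prt_3+2\xi_1)B_{12},& Z_{134}&=-B_{34}\prt_1B_{43}.
\end{align*}
Adding in pairs,
\begin{equation}\label{eq:sums}
Z_{123}+Z_{132}=-\prt_3Z_{12},\qquad Z_{143}+Z_{134}=-\prt_1Z_{34}.
\end{equation}
The differences involve the Wronskians
$$
Y_k=B_{12}\prt_kB_{21}-B_{21}\prt_kB_{12},\qquad V_k=B_{34}\prt_kB_{43}-B_{43}\prt_kB_{34}.
$$
By (\ref{eq:L4}) in case (i) and reflection, $Y_1=\E_1T_2$ and $Y_2=\E_2T_1$. Therefore
\begin{equation}\label{eq:d1}
Z_{123}-Z_{132}=-Y_1-cY_2+4\xi_1Z_{12}=2c(T_{2c}+cT_{1c})-2(\xi_1-c\xi_2)T_{12}.
\end{equation}
By (\ref{eq:L4}) in case (ii), and because $(\E_3+2c^2)\xi_2=0$,
\begin{align*}
V_1+cV_2&=(\E_3+2c^2)(cT_1+T_2)\\
&=2c\big(T_1+cT_2+(1-c^2)(T_{2c}+cT_{1c})-\xi_1(T_{11}+c^{-1}T_{12})-c\xi_2(T_{22}+cT_{12})\big).
\end{align*}
Reflection gives $V_2+cV_1$. The solution of these two linear equations is
\begin{equation}\label{eq:d2}
Z_{143}-Z_{134}=V_1=2c\big(T_1-\xi_1T_{11}+(\xi_2-(c+c^{-1})\xi_1)T_{12}+(1-c^2)T_{2c}\big).
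\end{equation}
Formulas (\ref{eq:Z2})--(\ref{eq:d2}) are (\ref{eq:two})--(\ref{eq:143}) with the definitions of section~\ref{sec:res} written out; see the Appendix. The last sentence of the theorem follows by reflection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In each of the identities
\begin{gather*}
Z_{143}Z_{134}=Z_{13}Z_{14}Z_{34},\qquad Z_{123}Z_{132}=Z_{12}Z_{13}Z_{23},\\
Z_{12}Z_{134}Z_{243}=Z_{34}Z_{132}Z_{124},
\end{gather*}
the two sides are products of the same entries of $B$. By Theorem~\ref{thm:fac}, the first two read
\begin{align*}
(\Phi_t+\Phi_3)^2-(G_t+G_3)^2&=2\hat F\big((X_t+X_3)^2-4\sigma^2S^2\big),\\
4\sigma^2(S_++\sigma S_-)^2-(A_++\sigma A_-)^2&=-4\sigma^2S\big(X_t^2-(X_3+2\sigma S)^2\big),
\end{align*}
that is, $\Pe_t+\Pe_3+2\Pe_x=0$ and $D_t+\sigma^2D_3+2\sigma D_x=0$. Their odd parts under reflection are (\ref{eq:x}), and their even parts are
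\begin{equation}\label{eq:even}
\Pe_3=-\Pe_t,\qquad D_t=-\sigma^2D_3 .
\end{equation}
The third identity reads
$$
-2\sigma^2S\big((\Phi_t+G_3)^2-(\Phi_3+G_t)^2\big)=\hat F\big(\sigma^2(2S_+-A_-)^2-(2\sigma^2S_--A_+)^2\big).
$$
Its odd part is (\ref{eq:a}). Its even part is $-2\sigma^2S(\Pe_t-\Pe_3)=\hat F(D_t-\sigma^2D_3)$, which together with (\ref{eq:even}) gives (\ref{eq:pm}).
\end{proof}

\section{Comparison with the matrix kernel variables}\label{sec:comp}

The PDE for $T$ are now proved. It remains to match (\ref{eq:A}) with the definition in~\cite{Ru}, which we first recall in vector notation.

Let $h_k$ be the orthonormal polynomials for $\gamma(x)=e^{-x^2}/\sqrt\pi$. Their leading coefficients are $\sqrt{2^k/k!}$. Put $\varphi_k=h_k\sqrt\gamma$, $\phi_k=(1,c^{n-k})^\top\varphi_k$ and $\tilde\phi_k=(1,c^{k-n})\varphi_k$. The extended Hermite kernel is
$$
K(x,y)=\sum_{k<n}\phi_k(x)\tilde\phi_k(y)-E(x,y),
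$$
where the only nonzero entry of $E$ is $E_{12}=\sum_{k\ge0}c^{k-n}\varphi_k(x)\varphi_k(y)$. Let $\chi$ be the diagonal matrix of the indicators of $(\xi_1,\infty)$ and $(\xi_2,\infty)$. The operator $I-K\chi$ is invertible on $L^2$, since its determinant is $e^T$~\cite{EM,TW2}.

The \emph{endpoint value} of a vector function is obtained by evaluating its $i$-th component at $\xi_i$. Let $Q_k$ and $\tilde Q_k$ be the endpoint values of $(I-K\chi)^{-1}\phi_k$ and $\tilde\phi_k(I-\chi K)^{-1}$, and let
$$
r_{ij}=\big((I-K\chi)^{-1}K\big)_{ij}(\xi_i,\xi_j),\qquad
\Omega=\begin{pmatrix}0&r_{12}\\-r_{21}&0\end{pmatrix},\qquad C=\diag(1,c).
$$
The matrices $A$ and $X_\pm=\hat q\hat{\tilde p}\pm\hat p\hat{\tilde q}$ of~\cite{Ru} are then
$$
A=(1+c)C^{-1}\Omega,\qquad X_\pm=\sqrt{2n}\,\big(Q_n\tilde Q_{n-1}C\pm C^{-1}Q_{n-1}\tilde Q_n\big),
$$
and the auxiliary functions of~\cite{Ru} are $A_+^K=2\sigma\tr(AX_+)$ and $A_-^K=-2\tr(AX_-)$. Equivalently,
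\begin{equation}\label{eq:AK}
\frac{c(A_+^K+\sigma A_-^K)}{4(1-c)}=\sqrt{2n}\,\tilde Q_n\Omega Q_{n-1},\qquad
\frac{c(A_+^K-\sigma A_-^K)}{4(1-c)}=c\sqrt{2n}\,\tilde Q_{n-1}\Omega Q_n .
\end{equation}

\begin{theorem}\label{thm:comp}
$A_\pm^K=A_\pm$.
\end{theorem}

\begin{proof}
Conjugate $K$ by $\diag(\sqrt\gamma,c^{-n}/\sqrt\gamma)$, transforming $\phi_k$, $\tilde\phi_k$ and the $L^2$ space accordingly. This does not change (\ref{eq:AK}). By Mehler's formula $w=\gamma(x)\gamma(y)\sum_kc^kh_k(x)h_k(y)$, we now have
$$
E_{12}=w,\qquad \phi_k=c^{-k}\Big(\int_\R w(\cdot,y)h_k(y)\,dy,\ h_k\Big)^\top,\qquad
\tilde\phi_k=\Big(h_k,\ \int_\R h_k(x)w(x,\cdot)\,dx\Big).
$$
For polynomials $f=\sum_{k\le n}\alpha_kh_k$ and $g=\sum_{k\le n}\beta_kh_k$ put
$$
\hat f=\Big(f,\ \int_{-\infty}^{\xi_1}f(x)w(x,\cdot)\,dx\Big),\qquad
\check g=\Big(\int_{-\infty}^{\xi_2}w(\cdot,y)g(y)\,dy,\ g\Big)^\top .
$$
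Adding up domains of integration, we find $(I+E\chi)\check g=\sum_{k\le n}c^k\beta_k\phi_k$ and $\int\tilde\phi_k\chi\check g=c^k\beta_k-\langle h_k,g\rangle$. This and the same computation for rows give
\begin{equation}\label{eq:inv}
\begin{aligned}
(I-K\chi)\check g&=c^n\beta_n\phi_n+\sum_{k<n}\langle h_k,g\rangle\phi_k,\\
\hat f(I-\chi K)&=\alpha_n\tilde\phi_n+\sum_{k<n}c^{-k}\langle f,h_k\rangle\tilde\phi_k .
\end{aligned}
\end{equation}
For $s=(w(\cdot,\xi_2),0)^\top$ we also have $(I-K\chi)s=s-\sum_{k<n}\phi_k\int_{\xi_1}^\infty h_k(x)w(x,\xi_2)\,dx$. All these functions are square integrable when the conjugation is undone.

Let $g[v]=\sum_{j<n}(M^{-1}v)_jg_j$ and $f[u]=\sum_{i<n}(uM^{-1})_if_i$. Thus $v$ is the column of pairings $\langle f_i,g[v]\rangle$, and $u$ is the row of pairings $\langle f[u],g_j\rangle$. Modulo lower degrees, $h_{n-1}=\theta f_{n-1}$ and $h_n=-\theta f_n/\sqrt{2n}$ for a constant $\theta\ne0$, and the same holds with $g$ in place of $f$. So, by (\ref{eq:inv}), $I-K\chi$ acts as follows:
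\begin{align*}
\check g[e_0]&\mapsto K_{\cdot1}(\cdot,\xi_1),& \check g[b_{-1}]-s&\mapsto K_{\cdot2}(\cdot,\xi_2),\\
\check g[e_{n-1}]&\mapsto\theta\phi_{n-1},& \check g[b_n]-\check g_n&\mapsto c^n\sqrt{2n}\,\theta^{-1}\phi_n .
\end{align*}
Likewise $I-\chi K$ sends $\hat f[a_n]-\hat f_n$ to $\sqrt{2n}\,\theta^{-1}\tilde\phi_n$, and $\hat f[e_{n-1}^\top]$ to $c^{1-n}\theta\tilde\phi_{n-1}$.

The endpoint values of $\check g_j$ and $\hat f_i$ are $(m_{-1,j},\delta_{j0})^\top$ and $(\delta_{i0},m_{i,-1})$. Hence for $i,j\in\{1,2\}$ we obtain $r_{ij}=B_{ij}$ and
$$
(Q_{n-1})_i=\frac{B_{i3}}\theta,\quad (Q_n)_i=\frac{\theta B_{i4}}{c^n\sqrt{2n}},\quad
(\tilde Q_n)_j=\frac{\theta B_{3j}}{\sqrt{2n}},\quad (\tilde Q_{n-1})_j=\frac{c^{n-1}B_{4j}}\theta .
$$
The right-hand sides of (\ref{eq:AK}) are therefore $Z_{123}-Z_{132}$ and $Z_{124}-Z_{142}$. The claim follows from (\ref{eq:123}) and its reflection.
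\end{proof}

\section{PDE in the spectral endpoints only}\label{sec:elim}

For completeness we carry out the elimination of $A_\pm$, following section~9 of~\cite{Ru}. Let $J_A,J_+,J_-$ denote the expressions $D_x,D_t,D_3$ with $A_\pm$ replaced by zero. Let $P_x,P_t,P_3$ be obtained in the same way from $\Pe_x-D_x$, $\Pe_t-D_t$, $\Pe_3-D_3$. These differences are affine in $A_\pm$:
\begin{gather*}
\Pe_x-D_x=P_x-H_3A_+-H_tA_-,\\
\Pe_t-D_t=P_t-2H_tA_+,\qquad \Pe_3-D_3=P_3-2H_3A_- .
\end{gather*}
Put $F_t=\hat F+2S$, $F_3=\hat F+2\sigma^2S$, and
$$
\Delta=F_tH_t^2-F_3H_3^2,\qquad P_+=F_tP_t+F_3P_3,\qquad P_a=H_3^2P_t+H_t^2P_3-2H_tH_3P_x .
$$
Equations (\ref{eq:x}), (\ref{eq:even}) and $2S\Pe_t=\hat FD_3$ give
$$
P_x=H_3A_++H_tA_-,\qquad P_+=2F_tH_tA_++2F_3H_3A_-,\qquad 2SP_a=-\Delta D_3 .
$$
Thus $N_+=H_tP_+-2F_3H_3P_x$ and $N_-=2F_tH_tP_x-H_3P_+$ satisfy $N_\pm=2\Delta A_\pm$. Substitution into $D_x=0$, the definitions of $D_t$ and $D_3$, and (\ref{eq:a}) gives Rumanov's four equations without derivatives in $c$:
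\begin{gather*}
N_+N_-=4\Delta^2J_A,\qquad N_+^2=4\Delta(\Delta J_+-2\sigma^2SP_a),\qquad N_-^2=4\Delta(\Delta J_-+2SP_a),\\
(S\Phi_3-\hat FS_-)N_+-(S\Phi_t-\hat FS_+)N_-=2S\Delta(H_3\Phi_t-H_t\Phi_3).
\end{gather*}

\section{Conclusions}\label{sec:concl}

The coupled Painlev\'e IV system consists of multiplicative relations among the cyclic products of one $4\times4$ matrix. The expressions $\Pe_x,\Pe_t,\Pe_3$ and $D_x,D_t,D_3$ look alike because they come from the same computation at opposite corners of the moment matrix.

The Adler--van Moerbeke equation follows from the same formulas. The entries $B_{34}$ and $B_{43}$ do not vanish, being multiples of ratios of moment determinants of consecutive sizes. Since $V_1+V_2=cG_t/2$, $V_1-V_2=cG_3/2$ and $Z_{34}=c\hat F/2$, the ratios $G_t/\hat F$ and $G_3/\hat F$ are the $\D_+$ and $\D_-$ derivatives of $\ln|B_{43}/B_{34}|$. Hence $\D_+(G_3/\hat F)=\D_-(G_t/\hat F)$, which is that equation in the form given in~\cite{Ru}.

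\section*{Appendix}

Here we express the variables of section~\ref{sec:res} through $\prt_1$ and $\prt_2$. We have $1-\sigma^2=4c/(1+c)^2$ and
$$
\D_++\sigma\D_-=\frac{2\prt_3}{1+c},\qquad \D_+-\sigma\D_-=\frac{2\prt_4}{1+c},\qquad
\sigma\xi_++\xi_-=\frac{2(\xi_1-c\xi_2)}{1+c}.
$$
Therefore
$$
S=\frac{(1+c)^2}{c}T_{12},\qquad X_t=-\frac2c\prt_3\prt_4T,\qquad
X_t+X_3\pm2\sigma S=-4(T_{11}+c^{\pm1}T_{12}),
$$
which turns (\ref{eq:Z2}) into (\ref{eq:two}). Next,
\begin{align*}
2\sigma(S_++\sigma S_-)&=\frac{4(1-c)}{c}\,\prt_3T_{12},\\
A_++\sigma A_-&=\frac{8(1-c)}{c}\big(c(T_{2c}+cT_{1c})-(\xi_1-c\xi_2)T_{12}\big),
\end{align*}
so (\ref{eq:sums}) and (\ref{eq:d1}) give (\ref{eq:123}). Finally, $\Phi_t+\Phi_3=2\prt_1X_t$ and
\begin{align*}
H_t+H_3&=8(T_1-\xi_1T_{11}-\xi_2T_{12}),\\
A_++A_-&=8\big((1-c^2)T_{2c}+(2\xi_2-(c+c^{-1})\xi_1)T_{12}\big),
\end{align*}
so (\ref{eq:sums}) and (\ref{eq:d2}) give (\ref{eq:143}).

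\end{document}
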